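\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}

\newcommand{\tl}{\mathrel{\triangleleft}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Cell}{\operatorname{Cell}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}

\title{Pasting diagrams are axiomatizable\\ exactly up to dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A pasting diagram is a diagram that has exactly one composite under the
axioms of strict higher categories. Steiner's and Forest's formalisms, and the
corrected versions of Johnson's and Street's, give sufficient conditions for this
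property. We determine whether a complete formalism exists for the loop-free
diagrams on which all four operate. In dimension~$3$ it does: we classify the
composites of every such diagram by acyclic orientations of a graph. The same
argument solves in polynomial time the word problem for a large class of
$3$-polygraphs, in which loops are allowed. In every dimension $n\ge4$ it does
not. We construct parity complexes $D_{p,q}$ that are pasting diagrams if and only
if $p\ge q$, and deduce that any correct finite list of monadic second-order
axioms misses all but finitely many of the $D_{p,p}$. Finally, we show that
recognizing pasting diagrams is $\PSPACE$-complete from dimension~$4$ on.
\end{abstract}

\tableofcontents

\section*{Introduction}

\paragraph*{Pasting diagrams}
One usually designates a cell of a strict higher category by drawing the
generators it is made of, without saying in which order they are composed. This is
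legitimate when all the possible orders give the same cell, and the drawing is then
called a \emph{pasting diagram}. In dimension~$1$ these are the linear graphs, and
in dimension~$2$ Power's theorem~\cite{Power} covers the acyclic plane diagrams. In
higher dimensions, lists of combinatorial axioms were proposed by
Johnson~\cite{Johnson}, Street~\cite{Street} and Steiner~\cite{Steiner}.

Forest~\cite{Forest} found a $3$-dimensional diagram which satisfies the axioms of
Johnson and of Street and has two different composites. The cause is a
configuration that he named \emph{torsion}: two generators can be applied in either
order, but each one lies partly above the other, so that the exchange law does not
apply to them. By forbidding torsion, he obtained a correct formalism which
contains Steiner's and the repaired versions of the other two.

\paragraph*{The completeness problem}
Each of these formalisms is a sufficient condition. We ask whether the search for
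more general ones can be brought to an end:
\begin{center}
\emph{is there a list of axioms satisfied by the pasting diagrams and by no other
diagram?}
\end{center}
To make this precise, one must say what an axiom may express. In a fixed dimension,
the four formalisms above are stated in terms of sources and targets, with
quantifiers over generators and over sets of generators (paths, cells, well-formed
sets). In other words, they are sentences of monadic second-order logic, and we
take this as the definition of a formalism. We work with the diagrams that satisfy
the four axioms (T0)--(T3) of~\cite{Forest}, which form the common part of these
formalisms and allow torsion.

\paragraph*{Torsion in dimensions three and four}
The answer depends on whether torsion can be undone. Suppose that $g$ and $h$ are
in torsion, and that a third generator $k$ can be exchanged with both. If applying
$k$ removes the torsion, then, writing composites as words, we have
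\begin{equation}\label{eq:hexagon}
  ghk=gkh=kgh=khg=hkg=hgk\qquad\text{although}\qquad gh\neq hg .
\end{equation}
An ambiguous diagram is then part of an unambiguous one. We show that this never
happens in dimension~$3$, for a reason of plane geometry. In dimension~$4$ it does
happen, and generators can be made to switch each other's torsion on and off in an
essentially arbitrary way.

\paragraph*{Outline and results}
In Section~\ref{sec:diagrams}, we recall the definitions and describe the
composites of a diagram as classes of orderings of its top-dimensional generators
(Proposition~\ref{prop:schedules}).

In Section~\ref{sec:three}, we treat dimension~$3$. The composites of a diagram
correspond bijectively to the acyclic ways of orienting its \emph{crossing pairs}
(Theorem~\ref{thm:classification}). This gives a complete formalism, which can be
checked in polynomial time (Corollary~\ref{coro:complete}). The method extends to
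polygraphs with loops. The word problem is solvable in polynomial time for every
$3$-polygraph whose generators have neither identities nor bare edges in their
sources and targets (Theorem~\ref{thm:word}).

In Section~\ref{sec:four}, we prove our main result: \emph{there is no complete
formalism in any dimension $n\ge4$} (Theorem~\ref{thm:main}). In fact, we give one
explicit sequence of pasting diagrams of which every correct formalism accepts only
finitely many terms. This uses no complexity-theoretic assumption. We then show
that recognizing pasting diagrams is $\PSPACE$-complete
(Theorem~\ref{thm:pspace}), so that even unrestricted second-order axioms are
insufficient unless the polynomial hierarchy collapses. Both results already hold
for Street's parity complexes.

These negative results concern the uniqueness of the composite of a given diagram.
They do not concern the stronger requirement that all its subdiagrams be pasting
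diagrams too, which our examples fail because of~\eqref{eq:hexagon}.

\paragraph*{Related works}
Campbell~\cite{Campbell} gives a recent account of parity complexes and of their
relation to Steiner's complexes. Hadzihasanovic and
Kessler~\cite{HK-matching,HK-acyclicity,Hadzihasanovic} study \emph{molecules},
whose generators have round boundaries. They prove that molecules generate free
$\omega$-categories up to dimension~$3$, and that this fails in dimension~$4$.
Chanavat~\cite{Chanavat} extends the positive result to weak higher categories and
to all regular $3$-polygraphs. These are the closest precedents for our threshold.
However, roundness excludes Forest's example, so that these works do not classify
multiple composites in dimension~$3$. In dimension~$4$, their counter-example
concerns one formalism, whereas Theorem~\ref{thm:main} concerns all monadic
second-order ones.

The word problem for polygraphs was shown decidable by Makkai~\cite{Makkai}, and
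solvable in quadratic time in dimension~$2$ by Delpeuch and Vicary~\cite{DV}.

Several of our tools are borrowed. Section~\ref{sec:diagrams} rests on the results
of~\cite{Forest}, and our $4$-generators act on several independent diagrams at
once, as the $3$-generators of Forest's example do. Lemma~\ref{lem:blocks} adapts
the theorem of Guibas and Yao~\cite{GY} that disjoint convex figures in the plane
can be sorted from top to bottom. The use of acyclic orientations comes from the
theory of partially commutative monoids~\cite{CF}. Appendix~\ref{app:word} follows
the usual method of residuals and cube conditions, as in~\cite{Dehornoy}.

\paragraph*{Notations}
All higher categories are strict. We write $\partial^-$ and $\partial^+$ for the
source and the target of a cell, and $*_i$ for composition along an $i$-cell, in
diagrammatic order. Identities are left implicit in composites.

\section{Diagrams and their composites}\label{sec:diagrams}

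In this section, we recall what we need from~\cite{Forest}
(Section~\ref{ssec:complexes}), define pasting diagrams and formalisms
(Section~\ref{ssec:formalisms}), and give a combinatorial description of composites
(Section~\ref{ssec:schedules}).

\subsection{Complexes}\label{ssec:complexes}

\paragraph{Hypergraphs}
An \emph{$\omega$-hypergraph} is a graded set $P=\bigsqcup_nP_n$ of
\emph{generators}, in which each $u\in P_{n+1}$ has a finite source
$u^-\subseteq P_n$ and a finite target $u^+\subseteq P_n$. For
$U\subseteq P_{n+1}$, we put $U^\epsilon=\bigcup_{u\in U}u^\epsilon$,
$U^\mp=U^-\setminus U^+$ and $U^\pm=U^+\setminus U^-$. Such a set is
\emph{fork-free} if distinct elements of it have disjoint sources and disjoint
targets. A subset of $P_0$ is fork-free if it is a singleton.

Given $W\subseteq P_n$ with $n>0$, let $\tl_W$ be the transitive closure of the
relation $u^+\cap v^-\ne\emptyset$ on $W$. For $U,V\subseteq W$, we write
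$U\tl_WV$ if $u\tl_Wv$ for some $u\in U$ and $v\in V$. A subset $U$ of $W$ is
\emph{initial} if it contains the predecessors of its elements. It is a
\emph{segment} if $u\tl_Wv\tl_Wu'$ with $u,u'\in U$ implies $v\in U$. Two subsets
$U,V$ are \emph{in torsion} in $W$ if they are disjoint and $U\tl_WV\tl_WU$.

\paragraph{Cells}
A set $M\subseteq P_{n+1}$ \emph{moves} $U$ to $V$ if $V=(U\cup M^+)\setminus M^-$
and $U=(V\cup M^-)\setminus M^+$. An \emph{$n$-cell} $X$ consists of finite
fork-free sets $X_{i,-},X_{i,+}\subseteq P_i$ for $i\le n$, with
$X_{n,-}=X_{n,+}$, such that each $X_{i+1,\epsilon}$ moves $X_{i,-}$ to $X_{i,+}$.
We call $X_n=X_{n,\pm}$ the \emph{top} of $X$ and write $\tl_X$ for $\tl_{X_n}$.

The cell $\partial^\epsilon X$ has top $X_{n-1,\epsilon}$ and the same lower
components as $X$. In particular, a cell is determined by its source and its top.
Identities have an empty top, and $X*_iY$ is formed by taking unions in the
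dimensions above~$i$. We write $\Cell(P)$ for the collection of cells. The
\emph{atom} of $u\in P_n$ is given by $\gen u_{n}=\{u\}$,
$\gen u_{i,-}=\gen u_{i+1,-}^{\mp}$ and $\gen u_{i,+}=\gen u_{i+1,+}^{\pm}$.

\paragraph{Axioms}
A \emph{complex} is a finite $\omega$-hypergraph $P$ such that
\begin{enumerate}[label=(T\arabic*),start=0]
\item generators of positive dimension have nonempty sources and targets;
\item each relation $\tl_{P_n}$ is irreflexive;
\item all the atoms are cells;
\item for $0<k<\dim u$, if $\gen u_{k,\epsilon}$ is contained in the top of a
  $k$-cell, then it is a segment of this top.
\end{enumerate}
It is \emph{torsion-free} if moreover
\begin{enumerate}[label=(T\arabic*),start=4]
\item for $0<k<\min(\dim u,\dim v)$, the sets $\gen u_{k,+}$ and $\gen v_{k,-}$ are
  never in torsion in the top of a $k$-cell.
\end{enumerate}
By~\cite{Forest}, Axioms (T0)--(T3) hold for Johnson's loop-free pasting schemes,
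for Street's parity complexes whose atoms are cells, and for Steiner's complexes
with a loop-free unital basis. We use the following results from the same article.

\begin{theo}[Forest]\label{thm:forest}
Let $P$ be a complex.
\begin{enumerate}[label=(\alph*)]
\item $\Cell(P)$ is an $\omega$-category. If $X,Y$ are $(n-1)$-composable
  $n$-cells, then $X_n\cap Y_n=\emptyset$ and $X_n^-\cap Y_n^+=\emptyset$.
\item If $Y$ is an $n$-cell and $G\subseteq P_{n+1}$ is fork-free with
  $G^\mp\subseteq Y_n$, then $G^+\cap Y_n=\emptyset$, and there is an $(n+1)$-cell
  with source $Y$ and top $G$.
\item If $P$ is torsion-free, then $\Cell(P)$ is freely generated, dimension by
  dimension, by the atoms.
\end{enumerate}
\end{theo}

\noindent A first consequence is that cells can be cut along initial subsets.

\begin{lem}\label{lem:cut}
Let $X$ be an $n$-cell of a complex, with $n>0$. For each initial
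$S\subseteq X_n$, there is an $(n-1)$-cell $X[S]$, parallel to $\partial^-X$, with
top $(X_{n-1,-}\cup S^+)\setminus S^-$. For initial subsets $S\subseteq S'$, there
is an $n$-cell from $X[S]$ to $X[S']$ with top $S'\setminus S$. Along any chain of
initial subsets from $\emptyset$ to $X_n$, these cells compose to $X$.
\end{lem}

\begin{proof}
We have $S^\mp\subseteq X_n^\mp\subseteq X_{n-1,-}$. So
Theorem~\ref{thm:forest}(b) gives a cell with source $\partial^-X$ and top $S$, and
we let $X[S]$ be its target. An element of $(S'\setminus S)^\mp$ is not in $S^-$ by
fork-freeness, and it belongs to $X_{n-1,-}\cup S^+$ because $S'$ is initial. Thus
there is a cell with source $X[S]$ and top $S'\setminus S$. The remaining claims
hold because a cell is determined by its source and its top.
\end{proof}

\noindent A second consequence is that some instances of (T4) are automatic.

\begin{lem}\label{lem:automatic}
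In a complex, the top of a $1$-cell is a directed path, possibly empty. Moreover,
\textup{(T4)} holds when $k=1$, and when $u=v$ and $k=\dim u-1$.
\end{lem}

\begin{proof}
By (T1) and (T2), each $1$-generator has one source and one target. A fork-free set
$M$ of $1$-generators is then a disjoint union of directed paths, whose initial
vertices form $M^\mp$. If $M$ is the top of a cell, there is at most one such
vertex. Two segments of a linear order are never in torsion, which gives the case
$k=1$. The other case holds because, by Theorem~\ref{thm:forest}(b), the top of a
cell cannot contain both $u^-$ and $u^+$.
\end{proof}

\subsection{Pasting diagrams and formalisms}\label{ssec:formalisms}

\paragraph{Diagrams}
Composites of $n$-generators only make sense once the boundaries of these
generators are unambiguous. We therefore define an \emph{$n$-diagram} as a pair
$(P,X)$, where $P$ is a complex of dimension at most $n$ and $X$ is an $n$-cell,
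such that $P_{<n}$ and all the $P_{<n}\cup\{g\}$, for $g\in P_n$, are torsion-free.
By Lemma~\ref{lem:automatic}, this condition is automatic for $n\le3$. For $n\ge4$,
imposing it only makes our negative results stronger.

By Theorem~\ref{thm:forest}(c), the $(n-1)$-category $C=\Cell(P)_{\le n-1}$ is free.
Let $P^*=C[P_n]$ be obtained by freely adjoining an $n$-cell
$\partial^-\gen g\to\partial^+\gen g$ for each $g\in P_n$. This is the free
$n$-category on the generators of $P$. There is an $n$-functor
$\ev\colon P^*\to\Cell(P)_{\le n}$ which is the identity on $C$ and maps $g$ to
$\gen g$. A \emph{composite} of the diagram is an element of $\ev^{-1}(X)$, and the
diagram is a \emph{pasting diagram} if it has exactly one composite. For $n\le2$
the complex $P$ is torsion-free, so every $n$-diagram is a pasting diagram.

\paragraph{Formalisms}
We regard an $n$-diagram as a relational structure on the set $P$, with unary
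predicates for the sets $P_i$ and $X_{i,\epsilon}$, and with the binary relations
$v\in u^-$ and $v\in u^+$. A \emph{formalism} in dimension $n$ is a sentence of
monadic second-order logic (MSO) in this language. Thus it may quantify over
generators and over sets of generators, and it can express transitive closures of
definable relations. It is \emph{correct} if every $n$-diagram that satisfies it is
a pasting diagram, and \emph{complete} if the converse holds as well.

\subsection{Schedules}\label{ssec:schedules}

\paragraph{Free extensions}
Let $n\ge2$, and let $C[G]$ be an $n$-category obtained by freely adjoining a set
$G$ of $n$-cells to an $(n-1)$-category $C$. A \emph{step} is an element of $G$
whiskered by cells of $C$. We recall the description of $C[G]$ from~\cite{Makkai}
and \cite[Appendix~B]{Forest}. Its $n$-cells are the $(n-1)$-composable sequences
of steps, modulo the \emph{exchanges} of two consecutive terms
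\begin{equation}\label{eq:exchange}
  (u*_{n-2}\partial^-v,\ \partial^+u*_{n-2}v)\ \approx\
  (\partial^-u*_{n-2}v,\ u*_{n-2}\partial^+v),
\end{equation}
where $u,v$ are $(n-2)$-composable steps.

\paragraph{Schedules and swaps}
Let $(P,X)$ be an $n$-diagram with $n\ge2$. A \emph{state} is an initial subset $S$
of $X_n$, and the minimal elements of $X_n\setminus S$ are \emph{enabled} at $S$.
The sources of two distinct enabled generators $g,h$ are disjoint subsets of the
top of $X[S]$. If they are in torsion there, we say that $g$ and $h$ are \emph{in
torsion at $S$}.

A \emph{schedule} is an enumeration of $X_n$ which is a linear extension of
$\tl_X$. A \emph{swap} transposes two consecutive terms of a schedule, provided
that they are both enabled, and not in torsion, at the state formed by the terms
before them. Two schedules are \emph{equivalent} if they are related by a sequence
of swaps.

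\begin{prop}\label{prop:schedules}
The composites of an $n$-diagram are in bijection with the equivalence classes of
its schedules.
\end{prop}

\begin{proof}
A step with generator $g$ evaluates to a cell with top $\{g\}$. Conversely, let $Y$
be an $(n-1)$-cell whose top contains $g^-$. We claim that there is exactly one
step with generator $g$ and source $Y$. Indeed, all such steps come from
$C[\{g\}]$, which is the $n$-category of cells of $P_{<n}\cup\{g\}$ by
Theorem~\ref{thm:forest}(c). By (b), the latter has exactly one cell with source
$Y$ and top $\{g\}$, and by (a) this cell is a single step.

Consider a sequence of steps that evaluates to $X$. By
Theorem~\ref{thm:forest}(a), its generators are distinct and form a schedule. By
the claim and Lemma~\ref{lem:cut}, each schedule arises from exactly one such
sequence. It remains to match exchanges with swaps.

In an exchange~\eqref{eq:exchange}, let $g,h$ be the generators of $u,v$, and let
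$Y=\partial^-u*_{n-2}\partial^-v$. By Theorem~\ref{thm:forest}(a), the top of
$\partial^-u$ is initial in the top of $Y$. It contains $g^-$ and is disjoint from
$h^-$. So $h^-\tl_Yg^-$ fails, and the exchange is a swap.

Conversely, let $g,h$ be enabled at $S$, put $Y=X[S]$, and suppose that
$h^-\tl_Yg^-$ fails. The initial subset generated by $g^-$ is then disjoint from
$h^-$. By Lemma~\ref{lem:cut}, we have $Y=Y'*_{n-2}Y''$, where the top of $Y'$
contains $g^-$ and the top of $Y''$ contains $h^-$. The claim gives steps $u,v$
with generators $g,h$ and sources $Y',Y''$, and their exchange realizes the swap.
\end{proof}

\section{Dimension three}\label{sec:three}

In this section, we show that torsion between $3$-generators does not depend on the
state (Section~\ref{ssec:blocks}). We deduce the classification of composites
(Section~\ref{ssec:classification}), and then turn to polygraphs with loops
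(Section~\ref{ssec:loops}).

\subsection{Blocks}\label{ssec:blocks}

\paragraph{Abscissas}
Let $P$ be a complex. We call its generators of dimensions $0$, $1$ and $2$
\emph{vertices}, \emph{edges} and \emph{faces}. By (T1), we can assign distinct
real abscissas to the vertices so that every edge goes from left to right. A real
number is \emph{generic} if it is not the abscissa of a vertex. The source and the
target of a face are nonempty paths with the same endpoints. We say that an edge or
a face lies \emph{over} a generic number $c$ if $c$ is between the abscissas of its
endpoints.

\begin{lem}\label{lem:column}
Given a $2$-cell $Y$ and a generic $c$, the faces of $Y_2$ over $c$ are totally
ordered by $\tl_Y$. The relative order of two such faces is the same in every
$2$-cell that contains both.
\end{lem}

\begin{proof}
Enumerate $Y_2$ along a linear extension. Lemma~\ref{lem:cut} gives a sequence of
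paths with the same endpoints, each obtained from the previous one by replacing the
source of a face with its target. Each path has at most one edge over $c$, and this
edge is replaced exactly when the face lies over $c$. Hence two successive faces
$\alpha,\beta$ over $c$ satisfy $\alpha^+\cap\beta^-\neq\emptyset$. The second
assertion follows from the first and (T1).
\end{proof}

\paragraph{Crossings}
A \emph{block} of a $2$-cell $Y$ is a nonempty segment $U$ of $Y_2$ whose faces
together lie over exactly the generic points of an open interval $I(U)$. Singletons
are blocks. So is $g^-$, for every $g\in P_3$ with $g^-\subseteq Y_2$. Indeed, it
is a segment by (T3), every edge of the path $\gen g_{1,-}$ belongs to the source
of one of its faces, and all its faces lie between the endpoints of this path.

For disjoint blocks, we write $U<V$ if there are $\alpha\in U$ and $\beta\in V$
over a common generic number with $\alpha\tl_Y\beta$. We say that $U$ and $V$
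\emph{cross} if $U<V$ and $V<U$. By Lemma~\ref{lem:column}, this does not depend on
the $2$-cell of which they are blocks. The next lemma is the key to dimension~$3$.

\begin{lem}\label{lem:blocks}
For pairwise disjoint blocks $U_1,\dots,U_k$ of a $2$-cell $Y$, the following are
equivalent:
\begin{enumerate}[label=(\roman*)]
\item no two of them cross;
\item no two of them are in torsion in $Y_2$;
\item in some linear extension of $\tl_Y$, each $U_i$ consists of consecutive
  faces.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i). Assume (i). Since blocks are
segments, a singleton crosses no block. By adding singletons, we can therefore
suppose that the $U_i$ form a partition of $Y_2$.

We claim that $<$ has no cycle. Otherwise, take a shortest one. Its length is at
least $3$ by (i). Let $V$ be a block of the cycle for which the right endpoint
$\rho$ of $I(V)$ is least, and let $U<V<W$ be its neighbors. The intervals $I(U)$
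and $I(W)$ meet $I(V)$ and extend at least to $\rho$. Thus a generic $c$ slightly
smaller than $\rho$ belongs to all three intervals. Choose $\alpha\in U$,
$\beta\in V$ and $\gamma\in W$ over $c$. They are comparable by
Lemma~\ref{lem:column}, and (i) forces $\alpha\tl_Y\beta\tl_Y\gamma$. Hence $U<W$,
and we obtain a shorter cycle, which is a contradiction.

Now list the blocks in an order compatible with $<$, and the faces of each block in
an order compatible with $\tl_Y$. Two faces with
$\alpha^+\cap\beta^-\neq\emptyset$ lie over a common generic number, so this list
is a linear extension of $\tl_Y$.
\end{proof}

\subsection{Classification of composites}\label{ssec:classification}

Let $(P,X)$ be a $3$-diagram. Two incomparable elements $g,h$ of $X_3$ are both
enabled at the state $S(g,h)$ that consists of the strict predecessors of $g$ or
$h$. We call $\{g,h\}$ a \emph{crossing pair} if they are in torsion at this state.
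An \emph{orientation} chooses an order on each crossing pair. It is \emph{acyclic}
if its union with $\tl_X$ has no cycle.

\begin{theo}\label{thm:classification}
The composites of a $3$-diagram are in bijection with the acyclic orientations of
its crossing pairs.
\end{theo}

\begin{proof}
By Lemma~\ref{lem:blocks}, two generators $g,h$ enabled at a state $S$ are in
torsion at $S$ if and only if $g^-$ and $h^-$ cross, and this does not depend on
$S$. So two consecutive terms of a schedule can be swapped exactly when they are
incomparable and do not form a crossing pair.

Each schedule induces an acyclic orientation, which swaps preserve. Conversely, an
acyclic orientation generates with $\tl_X$ a partial order, and the schedules that
induce it are the linear extensions of this order. There is at least one. Any two
are related by transpositions of consecutive elements that are incomparable in this
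order, and these transpositions are swaps. We conclude by
Proposition~\ref{prop:schedules}.
\end{proof}

\begin{coro}\label{coro:complete}
A $3$-diagram is a pasting diagram if and only if it has no crossing pair. This
condition is a complete formalism in dimension~$3$, and it can be checked in
polynomial time.
\end{coro}

\begin{proof}
Both orders of an incomparable pair occur in schedules, so a crossing pair yields
at least two composites. If there is none, the empty orientation is the only one.
The definition of a crossing pair only involves quantifiers over generators and
transitive closures of definable relations.
\end{proof}

\begin{example}
The counter-example of~\cite{Forest} has two $3$-generators, which form a crossing
pair. It has therefore exactly two composites.
\end{example}

\subsection{Polygraphs with loops}\label{ssec:loops}

Let $Q$ be a $3$-polygraph in which no $2$-generator has an identity as its source
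or target, and let $Q^*$ be the free $3$-category on $Q$. Each $2$-cell of $Q^*$
has a \emph{shape}. This is a plane acyclic graph with one source and one sink,
each bounded face of which is bordered by two directed paths, and which is labeled
by generators of $Q$. The shape is unique up to a unique isomorphism, it determines
the cell, and compositions are computed by gluing shapes
\cite{Power,JS,Hadzihasanovic}.

We call $Q$ \emph{pure} if moreover, in the shapes of the source and of the target
of each $3$-generator, there is at least one bounded face and every edge borders
one. No acyclicity or roundness is assumed, and a generator may occur many times in
a cell. Regular $3$-polygraphs and the polygraphs of $3$-dimensional complexes are
pure. By applying Lemma~\ref{lem:blocks} to shapes, we obtain:

\begin{theo}\label{thm:word}
Given a finite pure $3$-polygraph $Q$ and two expressions for $3$-cells of $Q^*$,
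one can decide in polynomial time whether they denote the same cell. Moreover, the
composition $*_2$ of $Q^*$ is cancellative on both sides.
\end{theo}

\begin{proof}
See Appendix~\ref{app:word}.
\end{proof}

\section{Dimension four and above}\label{sec:four}

In this section, we construct $4$-diagrams whose torsion depends on the state in a
prescribed way (Section~\ref{ssec:switchboards}). We use them to realize the
connected components of certain graphs as composites (Section~\ref{ssec:teams}). We
then prove that no formalism is complete (Section~\ref{ssec:main}) and determine
the complexity of recognition (Section~\ref{ssec:pspace}).

\subsection{Switchboards}\label{ssec:switchboards}

\paragraph{Definition}
A \emph{switchboard} has $m\ge1$ \emph{boards}, each with \emph{slots} numbered
$1,\dots,k$, and a finite totally ordered set $E$ of \emph{events}. Each event
\emph{uses} exactly one slot of each board. A slot has a sequence of
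\emph{versions}: an initial one, followed by one for each event that uses it, in
the order of $E$. We say that an event \emph{replaces} the preceding version by its
own. Finally, each version is declared either \emph{open} or \emph{closed}.

\paragraph{The associated diagram}
We associate to a switchboard the following $\omega$-hypergraph $P$.
\begin{itemize}
\item The $0$-generators are $0,\dots,m$.
\item Board $\beta$ has $2k+2$ \emph{points}, numbered $0,\dots,2k+1$. They are
  $1$-generators from $\beta-1$ to $\beta$.
\item The $2$-generators are \emph{wires}. Each goes from one point to a later
  point of the same board, and we write $ab$ for a wire from $a$ to $b$. Each board
  has \emph{permanent} wires from $2t$ to $2t+1$ for $0\le t\le k$, and from $i$ to
  $i+2$ for $0\le i<2k$. Each version has one further \emph{private} wire.
\item Each version has two $3$-generators, its \emph{triangles}. For a version of
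  slot $t$, let $a,b,c,d$ be the points $2t-2,2t-1,2t,2t+1$. Its private wire and
  its triangles are
  \[
  \begin{array}{llll}
    \text{if it is closed:}&\quad ad,&\quad\{ab,bd\}\Rrightarrow\{ad\},
      &\quad\{ad\}\Rrightarrow\{ac,cd\};\\[2pt]
    \text{if it is open:}&\quad bc,&\quad\{bd\}\Rrightarrow\{bc,cd\},
      &\quad\{ab,bc\}\Rrightarrow\{ac\}.
  \end{array}
  \]
\item The $4$-generators are the events. The source of an event consists of the
  triangles of the $m$ versions that it replaces, and its target consists of the
  triangles of its own $m$ versions.
\end{itemize}
Thus the two kinds of version are the two triangulations of a quadrilateral. Both
move the \emph{inputs} $\{ab,bd\}$ of the slot to its \emph{outputs} $\{ac,cd\}$.
The output $cd$ of a slot is the input $ab$ of the next one, and no other wire is
shared between slots.

We define $X$ as follows. Its top is $E$. The sets $X_{3,-}$ and $X_{3,+}$ consist
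of the triangles of the first and of the last versions of all the slots. On each
board, $X_{2,-}$ is the path of permanent wires through $0,1,3,5,\dots,2k+1$, and
$X_{2,+}$ is the one through $0,2,4,\dots,2k,2k+1$. The sets $X_{1,-}$ and
$X_{1,+}$ consist of the first and of the last points of all the boards. Finally,
$X_{0,-}=\{0\}$ and $X_{0,+}=\{m\}$. Every generator of $P$ occurs in $X$ or in an
iterated boundary of a generator of $X$.

\begin{prop}\label{prop:axioms}
The pair $(P,X)$ is a $4$-diagram, and $P$ is a parity complex.
\end{prop}

\begin{proof}
See Appendix~\ref{app:switchboards}.
\end{proof}

\paragraph{Torsion}
The order $\tl_X$ on $E$ is generated by the pairs of events that successively use
the same slot. At a state $S$, each slot has a \emph{current} version: that of the
last event of $S$ using it, or else the initial one. The top of $X[S]$ consists of
the triangles of the current versions.

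Two enabled events $e,f$ are incomparable, so they use different slots on every
board. We write $e\to f$ at $S$ if, on some board, the slot of $e$ comes before the
slot of $f$ and all the slots strictly between them are currently closed.

\begin{lem}\label{lem:switch}
Two events $e,f$ enabled at $S$ are in torsion at $S$ if and only if $e\to f$ and
$f\to e$ at $S$.
\end{lem}

\begin{proof}
A path of triangles stays on one board, and it can only leave a version through the
wire $cd$, which leads to the next slot. Every version has one triangle with $ab$
in its source and one with $cd$ in its target. In a closed version the former
precedes the latter. In an open version the former has target $\{ac\}$, so it has
no successor. Hence $e^-\tl_{X[S]}f^-$ if and only if $e\to f$.
\end{proof}

\subsection{Two-team systems}\label{ssec:teams}

\paragraph{Definition}
A \emph{process} of length $p$ has positions $0,\dots,p$ and $p$ events, the $i$-th
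of which goes from position $i-1$ to position $i$. A \emph{two-team system}
consists of finitely many processes, divided into nonempty \emph{left} and
\emph{right} teams, together with finitely many locks. A \emph{left lock} consists
of a set $K$ of events of one left process, and of a set $W_\pi$ of positions for
each right process $\pi$. \emph{Right locks} are defined symmetrically.

A \emph{configuration} assigns a position to each process. A lock \emph{blocks} the
events of $K$ in the configurations where every process $\pi$ of the other team has
its position in $W_\pi$. The \emph{graph} of the system has the configurations as
vertices. Two of them are adjacent if they differ by a single event that no lock
blocks. This condition is the same at both ends, so the graph is undirected.

\begin{prop}\label{prop:teams}
From a two-team system, one can construct in polynomial time a switchboard diagram
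whose composites are in bijection with the connected components of the graph of the
system.
\end{prop}

\begin{proof}
Let $\pi_1,\dots,\pi_s$ be the left processes and $\pi_{s+1},\dots,\pi_r$ the right
ones. We first add one \emph{empty} lock to each team, with $K=\emptyset$ and with
every $W_\pi$ the set of all positions. This does not change the graph.

The events of the switchboard are those of the processes and one more event
$\star$, in any order that extends the order of each process. There is one board
for each lock, with $r+3$ slots named as follows:
\[
\begin{array}{ll}
  \text{for a left lock:}&
  \quad\pi_1,\ \dots,\ \pi_s,\ \ \mid\ ,\ \ K,\ \ \pi_{s+1},\ \dots,\ \pi_r,\ \ \star\ ;\\[2pt]
  \text{for a right lock:}&
  \quad\star,\ \ \pi_1,\ \dots,\ \pi_s,\ \ K,\ \ \mid\ ,\ \ \pi_{s+1},\ \dots,\ \pi_r .
\end{array}
\]
The event $\star$ uses the slot $\star$, the events of $K$ use the slot $K$, and
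the other events of a process $\pi$ use the slot $\pi$. The slot $\mid$ is never
used and is open. If $\pi$ is not in the team of the lock, the versions of the slot
$\pi$ correspond to the positions of $\pi$, and the closed ones are those in
$W_\pi$. All the remaining versions are closed.

The order $\tl_X$ is the disjoint union of the processes, seen as chains, and of
$\{\star\}$. The following facts about enabled events can be read from the two
lists of slots.
\begin{enumerate}[label=(\arabic*)]
\item If $e\to f$ with $e$ in $\pi_i$ and $f$ in $\pi_j$, then $i<j$. Indeed, on
  each side of the slot $\mid$, the processes appear in increasing order.
\item Because of the empty locks, we always have $\star\to e$ for a left event $e$,
  and $e\to\star$ for a right event $e$.
\item For a left event $e$, we have $e\to\star$ if and only if some lock blocks
  $e$. For a right event $e$, we have $\star\to e$ if and only if some lock
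  blocks~$e$.
\end{enumerate}
By Lemma~\ref{lem:switch}, two events of processes are never in torsion, and an
event is in torsion with $\star$ exactly when it is blocked.

Associate to a schedule the configuration reached by the events that precede
$\star$. Every configuration is obtained in this way. Two schedules with the same
configuration are equivalent, since the events on each side of $\star$ can be
reshuffled by swaps. The only swaps that change the configuration are those of
$\star$ with an event that is not blocked, and they give exactly the edges of the
graph. We conclude by Proposition~\ref{prop:schedules}.
\end{proof}

\paragraph{Higher dimensions}
The \emph{suspension} of a complex $P$ is obtained by raising all dimensions by one
and adding two vertices $\bot,\top$, the former vertices becoming edges from $\bot$
to $\top$. Apart from the iterated identities of $\bot$ and $\top$, its cells are
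those of $P$, shifted by one dimension. The relation $\tl$ is empty on its edges
and is otherwise unchanged. So suspension takes $n$-diagrams to $(n+1)$-diagrams,
preserves parity complexes, and changes neither schedules nor swaps.
Proposition~\ref{prop:teams} therefore provides $n$-diagrams for every $n\ge4$.

\subsection{Absence of a complete formalism}\label{ssec:main}

\paragraph{The diagrams $D_{p,q}$}
For $p,q\ge1$, consider one left process of length $p$ and one right process of
length $q$. The configurations are the pairs $(i,j)$ with $0\le i\le p$ and
$0\le j\le q$. We block
\begin{itemize}
\item the event from $(i,j)$ to $(i+1,j)$ when $i+j$ is odd and $0<j<q$;
\item the event from $(i,j)$ to $(i,j+1)$ when $i+j$ is even.
\end{itemize}
Each rule takes two locks, one for each parity of the event. We write $D_{p,q}$ for
the resulting diagram, in any fixed dimension $n\ge4$. It has six boards of five
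slots, and $p+q+1$ top-dimensional generators. All its sources and targets have at
most twelve elements.

\begin{lem}\label{lem:grid}
$D_{p,q}$ is a pasting diagram if and only if $p\ge q$.
\end{lem}

\begin{proof}
We must decide when the graph is connected. Consider its vertical edges, and its
horizontal edges with $i+j$ even. They form monotone staircases, one for each value
of $\lfloor(i-j)/2\rfloor$. In particular, two configurations with the same value
of $i-j$ are connected. All the other edges lie in the rows $j=0$ and $j=q$, and
each of these two rows is connected.

Suppose that $p\ge q$. Then $(i,j)$ is connected to $(i-j,0)$ if $i\ge j$, and to
$(q+i-j,q)$ if $i\le j$. Since $(0,0)$ is connected to $(q,q)$, the graph is
connected.

Suppose that $p<q$. An edge between the nonempty sets $\{i<j\}$ and $\{i\ge j\}$
lies on no staircase. So it would join $(j-1,j)$ to $(j,j)$, with $j=0$ or $j=q$.
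In both cases one of these two pairs is not a configuration. Hence the graph is
disconnected.
\end{proof}

\begin{example}
In $D_{1,1}$, let $g=\star$, let $h$ be the right event and let $k$ be the left
one. Then $g$ and $h$ are in torsion before $k$ is applied, but not after. This
realizes~\eqref{eq:hexagon}, and shows that the cancellation property of
Theorem~\ref{thm:word} fails in dimension~$4$.
\end{example}

\paragraph{The main theorem}
We use two classical facts of logic. First, a set of words defined by an MSO
sentence is recognized by a finite automaton~\cite{Buchi}. Second, suppose that a
structure is built from a word by an \emph{MSO transduction}: its elements form an
MSO-definable subset of a fixed number of copies of the set of positions, and its
relations are MSO-definable. Then every MSO sentence about the structure is
equivalent to an MSO sentence about the word. This is the backwards translation
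theorem~\cite{CE}.

\begin{theo}\label{thm:main}
Let $n\ge4$. All the $n$-diagrams $D_{p,p}$ are pasting diagrams, and every correct
formalism is satisfied by only finitely many of them. In particular, there is no
complete formalism in dimension $n$, even if only parity complexes are considered.
\end{theo}

\begin{proof}
The first assertion is Lemma~\ref{lem:grid}. We show that $D_{p,q}$ is built from
the word $\mathtt l^p\mathtt r^q$ by an MSO transduction. The positions of the word
stand for the events of the two processes. Each position accounts for nineteen
generators: the event, and the private wire and two triangles of each of its six
versions. The other generators form a finite set that does not depend on $p$ and
$q$, and we attach them to the first position.

The slots used by an event, and whether its versions are open or closed, depend
only on its letter, on the parity of its rank among the positions with this letter,
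and on whether it is the last of them. These properties are MSO-definable. So is,
for each board, the relation which says that two events use the same slot
successively, and so are the first and the last event to use a slot. The sources,
the targets and the sets $X_{i,\epsilon}$ are determined from these data by the
fixed rules of Section~\ref{ssec:switchboards}. This gives the transduction.

Now let $\Phi$ be a formalism. By the two facts above, the set of words
$\mathtt l^p\mathtt r^q$ such that $D_{p,q}$ satisfies $\Phi$ is recognized by a
deterministic automaton, say with $N$ states. Suppose that $D_{p,p}$ satisfies
$\Phi$ for some $p\ge N$. The automaton repeats a state while it reads
$\mathtt r^p$, so it also accepts $\mathtt l^p\mathtt r^{p+d}$ for some $d\ge1$.
Then $D_{p,p+d}$ satisfies $\Phi$, but it is not a pasting diagram. Hence $\Phi$ is
not correct.
\end{proof}

\noindent Since a single finite diagram can be described by a sentence, it follows
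that every correct formalism in dimension $n\ge4$ is contained in a strictly more
general correct one.

\subsection{Complexity of recognition}\label{ssec:pspace}

The condition $p\ge q$ is easy to check, so one might hope to escape
Theorem~\ref{thm:main} by allowing more expressive axioms. We show that the
difficulty persists. The \emph{solution graph} of a Boolean formula has its
satisfying assignments as vertices, two of them being adjacent if they differ in
one variable. By a theorem of Gopalan, Kolaitis, Maneva and
Papadimitriou~\cite{GKMP}, it is $\PSPACE$-complete to decide whether the solution
graph of a $3$-CNF formula is connected, that is, has at most one component.

\begin{theo}\label{thm:pspace}
For each $n\ge4$, deciding whether an $n$-diagram is a pasting diagram is
$\PSPACE$-complete, even for parity complexes.
\end{theo}

\begin{proof}
Schedules have polynomial size, and swaps are recognized in polynomial time. So the
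problem is in $\PSPACE$ by Proposition~\ref{prop:schedules} and Savitch's theorem.

For hardness, let $\varphi(x)$ be a $3$-CNF formula, with no variable repeated in a
clause. Take a second copy $x'$ of the variables, put $y=(x,x')$ and
$\psi(y)=\varphi(x)\wedge\varphi(x')$, and let $\eta(y)$ be a $2$-CNF formula
expressing $x=x'$. The components of the solution graph of $\psi$ are the products
of two components of that of $\varphi$. Thus the latter is connected if and only if
\begin{equation}\label{eq:diagonal}
  \text{every component of the solution graph of $\psi$ contains a solution of $\eta$.}
\end{equation}
By Proposition~\ref{prop:teams}, it suffices to construct a two-team system whose
graph is connected if and only if~\eqref{eq:diagonal} holds.

\smallskip\noindent\emph{Construction.}
For a clause $c$ of $\psi$, let $c\setminus i$ be obtained by deleting the literal
on $y_i$, if there is one. Let $\Theta$ consist of the clauses of $\psi$ and of
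$\eta$, and of all the $c\setminus i$. All our processes have length one, and we
regard them as bits. The right bits are $T_\theta$ and $F_\theta$, for
$\theta\in\Theta$. The left bits are the $y_i$ and the \emph{alarms}, namely
$M_\theta$ for $\theta\in\Theta$, $N_c$ for each clause $c$ of $\psi$, and $H$. A
bit can be flipped exactly under the following condition:
\[
\begin{array}{ll}
  T_\theta:&\text{$y$ satisfies $\theta$, or some alarm is on;}\\
  F_\theta:&\text{$y$ does not satisfy $\theta$, or some alarm is on;}\\
  y_i:&\text{the right bits that are on are exactly the $T_{c\setminus i}$, for $c$ a clause of $\psi$;}\\
  M_\theta:&\text{$T_\theta$ and $F_\theta$ are on;}\\
  N_c:&\text{$F_c$ is on;}\\
  H:&\text{$T_\theta$ is on for every clause $\theta$ of $\eta$.}
\end{array}
\]
Each condition is a conjunction of polynomially many clauses on the bits of the
other team. The failure of one clause is expressed by one lock. So this is a
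two-team system, and it is computable in polynomial time.

\smallskip\noindent\emph{The main component.}
While an alarm is on, the right bits can be set freely, so any other left bit can
be flipped. Hence all the configurations with an alarm on are connected to the one
with all bits on. Call their component $\Omega$.

Call a configuration \emph{sound} if no alarm is on, if $T_\theta$ is on only when
$y$ satisfies $\theta$, and if $F_\theta$ is on only when it does not. Every
unsound configuration is in $\Omega$. Indeed, if one of $T_\theta,F_\theta$ is
wrongly on, then the other one can be turned on, and then so can $M_\theta$.

The sound configurations with a given value of $y$ are all connected. They lie in
$\Omega$ if $y$ violates a clause $c$ of $\psi$, by turning on $F_c$ and then
$N_c$. They also lie in $\Omega$ if $y$ satisfies $\eta$, by means of $H$.

\smallskip\noindent\emph{Conclusion.}
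If two solutions of $\psi$ differ only in $y_i$, they satisfy all the clauses
$c\setminus i$, so their sound configurations are connected. Therefore
\eqref{eq:diagonal} implies that every configuration is in $\Omega$.

Conversely, let $Z$ be a component of the solution graph of $\psi$ that contains no
solution of $\eta$, and consider a sound configuration with $y\in Z$. No alarm can
be flipped in it. Flipping a right bit preserves soundness. If $y_i$ can be
flipped, then all the $c\setminus i$ hold, and these clauses do not involve $y_i$.
So the new configuration is sound and its assignment is again in $Z$. Hence no edge
leaves the set of sound configurations with $y\in Z$, and the graph is
disconnected.
\end{proof}

\noindent A property of finite structures that is definable in second-order logic
belongs to the polynomial hierarchy~\cite{Stockmeyer}. We thus obtain:

\begin{coro}
Let $n\ge4$. Unless the polynomial hierarchy equals $\PSPACE$, no sentence of full
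second-order logic characterizes the pasting diagrams among the $n$-diagrams.
\end{coro}

\appendix

\section{Details on the word problem}\label{app:word}

Here we prove Theorem~\ref{thm:word}. Let $Q$ be a pure $3$-polygraph. The
vertices, edges and bounded faces of the shape of a $2$-cell $y$ form a complex,
and $y$ is the image of a $2$-cell of this complex that contains all the faces. So
Lemmas~\ref{lem:cut} and~\ref{lem:blocks} apply to the faces of $y$.

\subsection{Occurrences}

\paragraph{Marked cells}
For each $3$-generator $g$, add to $Q_{\le2}$ a \emph{marked} $2$-generator
$\bar g$ parallel to $\partial^-g$. The steps of $Q^*$ correspond to the $2$-cells
of the enlarged polygraph that have exactly one marked face: these cells are the
generators in context of \cite[Appendix~B]{Forest}. Given a cell with $k$ marked
faces, we can substitute $\partial^-g$ or $\partial^+g$ for each marked face
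$\bar g$. The resulting $2^k$ cells are the vertices of a $k$-cube of steps. A cell
with two marked faces is a $*_1$-composite of two cells with one marked face each.
Therefore the squares obtained for $k=2$ are exactly the
exchanges~\eqref{eq:exchange}.

\paragraph{Occurrences}
An \emph{occurrence} of $\partial^\epsilon g$ in $y$ is a segment of faces of $y$
which, with their edges and vertices, form a labeled copy of the shape of
$\partial^\epsilon g$. By purity, occurrences are blocks. A step $a$ with generator
$g$ determines an occurrence $a^-$ of $\partial^-g$ in its source and an occurrence
$a^+$ of $\partial^+g$ in its target. It identifies the remaining faces of these
two cells.

\begin{lem}\label{lem:occurrences}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A family of disjoint occurrences in $y$ arises by substitution from a marked
  cell if and only if no two of them are in torsion.
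\item For either sign $\epsilon$, a step $a$ is determined by its generator, the
  cell $\partial^\epsilon a$ and the occurrence $a^\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Occurrences that arise by substitution are consecutive in some linear
extension, so they are not in torsion. Conversely, if no two are in torsion,
Lemma~\ref{lem:blocks} provides such a linear extension. By Lemma~\ref{lem:cut},
$y$ is then a $*_1$-composite in which each occurrence $U$, say of
$\partial^\epsilon g$, is the set of faces of one factor. The source of this factor
is a path containing $U^\mp$, which by purity is the whole $1$-source of the copy
of $\partial^\epsilon g$. So the factor has the form $l*_0\partial^\epsilon g*_0r$,
and we replace it with $l*_0\bar g*_0r$.

(b) In the marked cell of $a$, let $I$ be the set of strict predecessors of the
marked face. This cell can be written $y_1*_1(l*_0\bar g*_0r)*_1y_2$, where $I$ is
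the set of faces of $y_1$. By purity, every edge of the $1$-source of
$\partial^\epsilon g$ is in the source of one of its faces. So $I$ is also the set
of faces of $\partial^\epsilon a$ that are outside $a^\epsilon$ and precede a face
of $a^\epsilon$. Cutting $\partial^\epsilon a$ along $I$ and $I\cup a^\epsilon$
thus recovers $y_1$, $y_2$ and $l*_0\partial^\epsilon g*_0r$. By purity again, $l$
and $r$ are the initial and final paths of the latter whose edges border no bounded
face.
\end{proof}

\subsection{Proof of the theorem}

\paragraph{Residuals}
We say that two steps $a,b$ with the same source \emph{commute} if $a^-$ and $b^-$
are disjoint and not in torsion. By Lemma~\ref{lem:occurrences}, this holds exactly
when they are the first steps of the two sides of an exchange. This exchange is
then unique, and we write it $a\cdot(b/a)\approx b\cdot(a/b)$. Here $b/a$ has the
same generator as $b$ and rewrites the same faces.

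\begin{lem}\label{lem:cube}
If $b$ commutes with $a$ and with $c$, and $a/b$ commutes with $c/b$, then $a,b,c$
are the initial edges of a $3$-cube of exchanges.
\end{lem}

\begin{proof}
In the target of $b$, consider the occurrences $b^+$, $(a/b)^-$ and $(c/b)^-$. Any
two of them arise from a cell with two marked faces, so they are disjoint and not
in torsion. By Lemma~\ref{lem:occurrences}(a), all three arise from a cell with
three marked faces. By (b), the associated cube has $b$ as an initial edge, and its
other initial edges are $a$ and $c$.
\end{proof}

\paragraph{Extracting a step}
Given a sequence of steps $v$ and a step $a$ with the same source, we define a
sequence $v\setminus a$ recursively by
\[
  (b\cdot v')\setminus a=
  \begin{cases}
    v'&\text{if $a=b$,}\\
    (b/a)\cdot\bigl(v'\setminus(a/b)\bigr)&\text{if $a$ and $b$ commute.}
  \end{cases}
\]
It is undefined in all the other cases, including when $v$ is empty. If it is
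defined, then $v\approx a\cdot(v\setminus a)$.

\begin{lem}\label{lem:extract}
If $v\approx w$ and $v\setminus a$ is defined, then $w\setminus a$ is defined and
$v\setminus a\approx w\setminus a$.
\end{lem}

\begin{proof}
We can suppose that $v$ and $w$ differ by one exchange. By induction on its
position, we can suppose that it concerns their first two steps, so that
$v=b\cdot(c/b)\cdot r$ and $w=c\cdot(b/c)\cdot r$. If $a=b$, then both
$v\setminus a$ and $w\setminus a$ equal $(c/b)\cdot r$. The case $a=c$ is
symmetric.

Otherwise, $a$ commutes with $b$. We have $a/b\ne c/b$ by
Lemma~\ref{lem:occurrences}(b), so these two steps commute, and
Lemma~\ref{lem:cube} gives a cube. Let $a'$ be its last edge in the direction of
$a$. Then $v\setminus a$ and $w\setminus a$ consist of the two sides of the square
of this cube that starts at the target of $a$, each followed by $r\setminus a'$.
\end{proof}

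\begin{proof}[Proof of Theorem~\ref{thm:word}]
By Lemma~\ref{lem:extract}, we have
\begin{equation}\label{eq:algorithm}
  a\cdot u\approx v\quad\text{if and only if}\quad
  v\setminus a\text{ is defined and }u\approx v\setminus a .
\end{equation}
Taking $v=a\cdot u'$ gives left cancellation. Right cancellation follows by
reversing the $3$-generators, which preserves purity.

For the algorithm, we expand both expressions into sequences of steps, with one
step for each occurrence of a $3$-generator. We check that they have the same
source and the same length $m$, and we apply~\eqref{eq:algorithm} repeatedly. This
takes $O(m^2)$ equality tests, commutation tests and computations of residuals.
Each shape that appears is obtained from the common source by at most $m$ steps, so
it has polynomial size. Comparing shapes is an isomorphism test for rooted plane
graphs, and the other operations only need transitive closures, linear extensions
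and substitutions. All of them take polynomial time.
\end{proof}

\section{Details on switchboards}\label{app:switchboards}

Here we prove Proposition~\ref{prop:axioms}. We first record how $\tl$ behaves in
each dimension.
\begin{enumerate}[label=(O\arabic*)]
\item Along a path of points, the index of the board strictly increases.
\item A path of wires stays on one board and goes through increasing points. In
  particular, a fork-free set of wires is a disjoint union of paths.
\item A path of triangles stays on one board. Each of its transitions either goes
  from the first triangle of a version to the second, through the private wire, or
  goes from a slot to the next one.
\item A path of events is increasing for the given order of $E$.
\end{enumerate}

\paragraph{Axioms (T0) to (T2)}
Axiom (T0) is clear, and (T1) follows from (O1)--(O4). The atoms of points and of
wires are clearly cells. The source and the target of a triangle are disjoint paths
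of wires with the same endpoints, so its atom is a cell.

Let $e$ be an event, and let $a,b,c,d$ denote on each board the points of the slot
that $e$ uses. Every version of this slot is a fork-free set $V$ of triangles with
$V^\mp=\{ab,bd\}$ and $V^\pm=\{ac,cd\}$, and it moves the first of these sets to
the second. Taking unions over the boards, we obtain
\[
  \gen e_{2,-}=\bigcup\{ab,bd\},\quad \gen e_{2,+}=\bigcup\{ac,cd\},\quad
  \gen e_{1,-}=\bigcup\{a\},\quad \gen e_{1,+}=\bigcup\{d\}.
\]
On each board, the first two sets are paths from $a$ to $d$. The last two are paths
from $0$ to $m$. Hence $\gen e$ is a cell.

\paragraph{The cell $X$}
Choose one version in each slot. Their triangles form a fork-free set $M$. Since
slots only share the wires $cd$, we have $M^\mp=X_{2,-}$ and $M^\pm=X_{2,+}$, and
$M$ moves the former to the latter. This applies to $X_{3,-}$ and to $X_{3,+}$. The
conditions in lower dimensions only concern paths. Finally, every version except
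the first of its slot is created by exactly one event, and every version except the
last is replaced by exactly one event. So $E$ is fork-free and moves $X_{3,-}$ to
$X_{3,+}$.

\paragraph{Axiom (T3)}
Each $\gen u_{1,\epsilon}$ is a path, hence a segment of any path that contains it.
On each board, $\gen u_{2,\epsilon}$ is empty or is a path of wires. By (O2), it is
a segment of any fork-free set that contains it. For an event $e$, the set
$e^\epsilon$ consists of one version on each board. By (O3), it is a segment of
$P_3$, hence of any subset that contains it.

\paragraph{The condition on $4$-diagrams}
We check (T4) for $P_{<4}\cup\{e\}$, where $e$ is an event. The same argument
covers $P_{<4}$. By Lemma~\ref{lem:automatic}, only the instances in dimension~$2$
remain. If one of $u,v$ is a triangle, any torsion takes place on its board. There,
$\gen u_{2,+}$ and $\gen v_{2,-}$ would be disjoint subpaths of a disjoint union of
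paths, and these are never in torsion. If $u=v=e$, then no fork-free set contains
both $\gen e_{2,-}$ and $\gen e_{2,+}$, since $ab$ and $ac$ have the same source.
Thus $(P,X)$ is a $4$-diagram.

\paragraph{Street's axioms}
We follow the list in~\cite{Forest}, which includes Street's corrigendum. It has
two axioms that are not consequences of (T0)--(T2).

The first says that $\tl$ relates no element of $w^-$ to an element of $w^+$, in
either direction. For a wire $w$, this follows from (O1). For a triangle, one side
is a single wire which spans the other side, so it follows from (O2). For an event,
it follows from (O3), since distinct versions of a slot are unrelated.

The second says that each $U=\gen w_{i,-}$ with $i<\dim w$ is \emph{tight}: no
generator $u$ with $u^-\cap U^\pm\ne\emptyset$ precedes an element of $U$. It is
vacuous for $i=0$. For $i=1$ and $i=2$, such a $u$ starts at the end of the path
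$U$, taken on the board of $u$ when $i=2$. For $i=3$, it belongs to the slot after
the one used by $w$. We conclude by (O1), (O2) and (O3) respectively. \qed

\end{document}
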